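# The Linear Dimension of Geometric 3-Manifold Groups

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

For a compact 3-manifold $M$ and a field $k$, let $d_k(M)$ be the least $d$ such that $\pi_1(M)$ embeds in $GL_d(k)$. This paper computes $d_{\mathbb C}(M)$ for every closed manifold modelled on $\widetilde{SL}_2(\mathbb R)$, and finds the closed geometric manifolds for which $d_{\mathbb R}(M)$ is largest. The closest earlier work is that of Guo [Gu]. He proved that $d_{\mathbb R}(M)\le 10$ for all Seifert manifolds, conjectured that this bound is sharp, and proposed the Brieskorn sphere $\Sigma(2,3,7)$ as an example. We prove his conjecture.

These numbers bear on two older questions.

1. Thurston asked whether $d_{\mathbb R}(M)\le4$ always [Ki, Problem 3.33], and Button found a graph manifold for which this fails [Bu]. We determine exactly which closed $\widetilde{SL}_2$-manifolds satisfy Thurston's bound (Theorem 3.2).
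2. All compact 3-manifold groups are now known to be linear [Wi, WY], and one asks for a uniform bound on the dimension ([Bu], [AFW, Question 7.3.1]). Button's example shows that any such bound is at least 5. We show that it is at least 10 over $\mathbb R$ and at least 7 over $\mathbb C$. For closed geometric manifolds these are the exact bounds.

Let $M$ be a closed $\widetilde{SL}_2$-manifold, with base orbifold $X$ and cone orders $\alpha_1,\dots,\alpha_n$. Call $X$ *balanced* if all the $\alpha_i$ are odd, or if the highest power of 2 dividing any of them divides an even number of them. Write $(p,q,r)$ for the sphere with three cone points of these orders. We prove that

$$
d_{\mathbb C}(M)=\begin{cases}
4&\text{if $X$ is non-orientable or balanced,}\\
6&\text{if } X=(2,3,8),\,(2,4,5),\,(2,4,7),\,(2,5,7),\,(2,5,8),\,(3,3,4)\text{ or }(3,4,5),\\
7&\text{if } X=(2,3,7),\\
5&\text{otherwise.}
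\end{cases}\tag{0.1}
$$

This is Theorem 5.4. We also prove that $d_{\mathbb R}(M)=10$ if and only if $X=(2,3,7)$ (Theorem 6.2). The real dimension is computed for all bases other than triangles, but not for every triangle.

The first section recalls the cohomology of the base group. The second reduces the problem to finding small modules for that group with non-zero first cohomology. The upper bound there is the cup product construction of [Gu]. All our lower bounds rest on a converse to it, Proposition 2.2.

The third section treats modules of dimension two. The fourth constructs faithful modules of dimension three for triangle groups. Most come from orbifold Higgs bundles, with faithfulness proved by adapting an argument of Filip [Fi]. Two further cases need a direct geometric argument.

The fifth section deals with the eight exceptional triangles and completes the proof of (0.1). The last section proves Guo's conjecture.

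## 1. Seifert Groups and Their Bases

We fix the notation and collect some standard facts. All modules are finite-dimensional over $k=\mathbb R$ or $\mathbb C$, and are complex unless stated otherwise.

**1.1. Notation.** A closed $\widetilde{SL}_2$-manifold $M$ is an orientable Seifert manifold with non-zero Euler number. Its base $X$ is a hyperbolic orbifold whose only singularities are cone points [Sc2]. Let $|X|$ be the underlying surface, so that
$$\chi(X)=\chi(|X|)-n+\textstyle\sum 1/\alpha_i<0.$$
The orbifold group $\Gamma\subset PGL_2(\mathbb R)$ has relations $x_i^{\alpha_i}=1$ and one *long relation*,
$$x_1\cdots x_n[a_1,b_1]\cdots[a_g,b_g]=1\qquad\text{or}\qquad x_1\cdots x_n\,c_1^2\cdots c_l^2=1,$$
according as $X$ is orientable or not. For a triangle $(p,q,r)$ we take $p\le q\le r$ and call the generators $x,y,z$.

Put $G=\pi_1(M)$. There is an extension
$$1\to\langle h\rangle\to G\to\Gamma\to1,$$
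in which $\Gamma$ acts on $\langle h\rangle\cong\mathbb Z$ by the orientation character $\varepsilon$ of $X$. Its class $e\in H^2(\Gamma;k\otimes\varepsilon)\cong k$ is non-zero.

Suppose $X$ is orientable. Then $h$ is central and has finite order in $G/[G,G]$. Taking determinants on generalised eigenspaces shows that the eigenvalues of $h$ in any module are roots of unity. So *in a faithful module $h$ has a non-trivial Jordan block*.

**1.2. Cohomology.** For a $\Gamma$-module $B$, Poincaré duality gives a perfect pairing
$$H^1(\Gamma;B^*\otimes\varepsilon)\times H^1(\Gamma;B)\to H^2(\Gamma;k\otimes\varepsilon).$$
The Euler characteristic formula, due to Weil [We] in the orientable case, reads
$$\dim H^1(\Gamma;B)=\dim B^\Gamma+\dim (B^*\otimes\varepsilon)^\Gamma+\delta(B),\tag{1.1}$$
where
$$\delta(B)=\big(n-\chi(|X|)\big)\dim B-\sum_i\dim B^{x_i}.$$
We abbreviate $H^1(\Gamma;B)$ to $H^1(B)$. Thus $\delta(B)>0$ implies $H^1(B)\neq0$. For a triangle,
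$$\delta(B)=\dim B-\dim B^x-\dim B^y-\dim B^z,$$
and the converse holds when $B$ is irreducible.

If $h$ acts by the same scalar on $G$-modules $A$ and $B$, then $\operatorname{Hom}(A,B)$ is a $\Gamma$-module. Applying (1.1) to it gives the following well-known lemma [Sc1]. Here $c(\gamma)$ is the sum of the squares of the multiplicities of the eigenvalues on $B$ of a lift of $\gamma$.

**Lemma 1.1.** *Let $X$ be a triangle, and let $A$ and $B$ be as above.*

1. *If $B$ is irreducible, then $c(x)+c(y)+c(z)\le(\dim B)^2+2$.*
2. *If $\delta(\operatorname{Hom}(A,B))<0$, there is a non-zero homomorphism $A\to B$ or $B\to A$.*

**1.3. Faithful Modules.** A non-trivial normal subgroup of $\Gamma$ has the whole circle as its limit set. It is therefore not soluble, and its centraliser is trivial. In particular, any two such subgroups meet non-trivially.

Call a $G$-module *projectively faithful* if only powers of $h$ act on it as scalars. A $\Gamma$-module is projectively faithful exactly when $\Gamma$ acts faithfully.

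**Lemma 1.2.** *Let $X$ be orientable.*

1. *A faithful module for $G$, or for $\Gamma$, has a projectively faithful composition factor. Such a factor has dimension at least 2.*
2. *The group $G$ has a projectively faithful real module of dimension 2.*

*Proof.* 1. The element $h$ is scalar on every composition factor. If no factor is projectively faithful, some non-trivial normal subgroup of $\Gamma$ acts by scalars on all of them. By faithfulness this subgroup is soluble, which is impossible.

2. We lift $G\to PSL_2(\mathbb R)$ to $SL_2(\mathbb R)$. If all the $\alpha_i$ are odd, then $\Gamma$ itself lifts, as does any discrete subgroup without 2-torsion [Cu].

Otherwise send $h$ to $-1$. The relations of $G$ equate $x_i^{\alpha_i}$ with a power of $h$ whose exponent is prime to $\alpha_i$. For even $\alpha_i$ both lifts of $x_i$ satisfy this relation, and for odd $\alpha_i$ one of them does. The sign of a generator of even order can then be chosen to satisfy the long relation. ∎

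## 2. Representations of the Extension

Let $\beta$ be the least dimension of a complex $\Gamma$-module $B$ with $H^1(B)\ne0$. Let $\beta_f$ be the least dimension of a faithful one. We relate $d_{\mathbb C}(M)$ to these two numbers.

**2.1. The Cup Product Construction.** For orientable $X$ and faithful $B$, the following is [Gu, Lemma 8].

**Proposition 2.1.** *Let $B$ be a $\Gamma$-module over $k$ with $H^1(B)\neq0$. If $B$ is faithful, then $d_k(M)\le\dim B+2$. If $X$ is orientable, then in any case $d_k(M)\le\dim B+4$.*

*Proof.* Let $P$ be the group of block matrices
$$\begin{pmatrix}\pm1&*&*\\0&*&*\\0&0&1\end{pmatrix}$$
on $k\oplus B\oplus k$, and let $k\subset P$ be the top right corner. Cocycles representing $a\in H^1(B^*\otimes\varepsilon)$ and $b\in H^1(B)$ define a homomorphism $\Gamma\to P/k$ with diagonal $(\varepsilon,B,1)$. The pull-back of $P$ is an extension of $\Gamma$ by $k\otimes\varepsilon$, with class $\pm a\cup b$.

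By duality we can choose $a$ and $b$ so that this class is $e$. We then obtain a homomorphism $G\to P$ sending $h$ to $1\in k$. It is injective if $B$ is faithful. Otherwise add the module of Lemma 1.2(2). ∎

**2.2. A Converse.** Every module on which $h$ has a Jordan block contains a configuration of the same kind.

**Proposition 2.2.** *Let $X$ be orientable. Let $V$ be a $G$-module over $k$ on which $N=h-\lambda$ is nilpotent and non-zero, for some $\lambda\in k$. Then $V$ has a subquotient $W$ with submodules $A\subset W'\subset W$ such that*

1. *$A$ is irreducible, and $N$ has kernel $W'$ and image $A$ on $W$, so that $W/W'\cong A$;*
2. *some composition factor $B$ of $W'/A$ has $H^1(\operatorname{Hom}(A,B))\ne0$.*

*In particular $\dim V\ge2\dim A+\dim B$.*

*Proof.* Choose a subquotient $W$ of least dimension on which $N\neq0$. Since $N$ kills every proper submodule, $W'=\ker N$ is the unique maximal submodule. Since $N$ vanishes on every proper quotient, $A=\operatorname{im}N$ lies in every non-zero submodule. This proves 1.

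Suppose 2 fails. Then $H^1(\operatorname{Hom}(A,W'/A))=0$. As $h$ is scalar on $W/A$, the sequence
$$0\to W'/A\to W/A\to A\to0$$
splits. The preimage in $W$ of a complement is not contained in $W'$, so it equals $W$. Hence $W'=A$.

In a suitable basis, $g\in G$ now acts on $W$ by
$$\begin{pmatrix}\rho(g)&u(g)\\0&\rho(g)\end{pmatrix},\qquad u(h)=1.$$
The map $g\mapsto\operatorname{tr}\big(u(g)\rho(g)^{-1}\big)$ is a homomorphism $G\to(k,+)$ which does not kill $h$. This contradicts the finite order of $h$ in $G/[G,G]$. ∎

**Corollary 2.3.** *If $X$ is orientable, then*
$$\min(\beta_f+2,\ \beta+4,\ 7)\le d_{\mathbb C}(M)\le\min(\beta_f+2,\ \beta+4).$$
*For every $X$ we have $d_{\mathbb C}(M)\ge4$.*

*Proof.* The upper bound is Proposition 2.1. Let $V$ be faithful, and apply Proposition 2.2 to a generalised eigenspace on which $h$ is not scalar. Put $a=\dim A$ and $b=\dim B$.

If $a\ge2$ and $b\ge3$, then $\dim V\geq 7$. Otherwise $2a+b\ge ab+2$. If $A$ or $B$ is projectively faithful, then $\operatorname{Hom}(A,B)$ is faithful, and $\dim V\ge\beta_f+2$. If neither is, Lemma 1.2 supplies another factor of dimension at least 2, and $\dim V\ge\beta+4$.

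For the last statement, use $\beta_f\ge2$ and pass to a double cover if necessary. ∎

## 3. Modules of Dimension Two

Here $X$ may be non-orientable. Let $n_2$ be the number of cone points of order 2. Suppose $B$ is a faithful module of dimension 2 in which no $x_i$ of order greater than 2 has a fixed vector. Then
$$\delta(B)=2\big(n-\chi(|X|)\big)-n_2\ge-2\chi(X)>0.\tag{3.1}$$

**3.1. Complex Modules.** The parity condition below is familiar from Harvey's work on cyclic quotients of Fuchsian groups [Ha].

**Proposition 3.1.** *If $X$ is non-orientable or balanced, then $\beta_f=2$. Otherwise $\Gamma$ has no faithful module of dimension 2.*

*Proof.* Let $2^{v_i}$ be the exact power of 2 dividing $\alpha_i$, and put $v=\max v_i$.

Suppose that $X$ is orientable, $v>0$, and there is a faithful module of dimension 2. The eigenvalues of $x_i$ are $\mu$ and $\mu\zeta$, where $\mu^{\alpha_i}=1$ and $\zeta$ has order $\alpha_i$. So the order of $\det x_i=\mu^2\zeta$ has 2-part exactly $2^{v_i}$. The product of these determinants is 1, so $v_i=v$ for an even number of indices.

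For the construction, lift the generators of $\Gamma$ to real matrices of determinant $\pm1$, with $\tilde x_i$ having eigenvalues $e^{\pm\pi i/\alpha_i}$. If $t_i$ has order $2^{v_i+1}$, then $(t_i\tilde x_i)^{\alpha_i}=1$. This matrix has a fixed vector only if $t_i=e^{\pm\pi i/\alpha_i}$. We choose $t_i$ to avoid these values whenever $\alpha_i>2$. It remains to satisfy the long relation, which holds up to a scalar.

If $X$ is non-orientable, rescale $c_1$. If $X$ is orientable and all the $\alpha_i$ are odd, the relation already holds, because $\Gamma$ lifts to $SL_2(\mathbb R)$. In both cases (3.1) applies.

Finally let $X$ be orientable and balanced, with $v>0$. The scalar is $\pm\prod t_i$, whose order divides $2^v$. So we can correct it by altering one $t_j$ with $v_j=v$, without changing the order of $t_j$. Among such $j$, take one with $\alpha_j$ largest.

If $\alpha_j=2$, or if $x_j$ still has no fixed vector, use (3.1). Otherwise $\alpha_j=2^v\ge4$, so $n-n_2\ge2$ and
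$$\delta=4g-5+n+(n-n_2).$$
This is positive unless $X=(2,2^v,2^v)$, where $v\ge3$. In that case replace $(t_2,t_3)$ by $(\eta t_2,\eta^{-1}t_3)$ with $\eta^{2^v}=1$. At most four of the $2^v$ choices give $y$ or $z$ a fixed vector, and (3.1) applies to the others. ∎

**3.2. Real Modules.** If $X$ is not a triangle, the adjoint module $\mathfrak{sl}_2(\mathbb R)$ is faithful and has $\delta=2n-3\chi(|X|)>0$. Hence
$$\beta_f\le3\quad\text{and}\quad d_{\mathbb R}(M)\le5\qquad\text{if $X$ is not a triangle.}\tag{3.2}$$
For orientable $X$ this is in [Gu]. The next theorem therefore determines $d_{\mathbb R}(M)$ for all these bases.

**Theorem 3.2.** *The fundamental group of a closed $\widetilde{SL}_2$-manifold embeds in $GL_4(\mathbb R)$ if and only if every $\alpha_i$ is odd or equal to 2, and $n_2$ is even.*

*Proof.* Let $V$ be a faithful real module of dimension 4. Apply Proposition 2.2 and Lemma 1.2 to $V\otimes\mathbb C$, after passing to the centraliser of $h$ if $X$ is non-orientable. We find that $W=V\otimes\mathbb C$, that $\dim A=1$, and that $B$ is projectively faithful of dimension 2.

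Thus $h$ has a single eigenvalue $\lambda=\pm1$, and $N=h-\lambda$ has rank one. Its kernel and image are those of $h^{-1}-\lambda$, so they are $G$-invariant. Then $\operatorname{Hom}(\operatorname{im}N,\ker N/\operatorname{im}N)$ is a faithful real $\Gamma$-module of dimension 2.

In this module, if $\det x_i=-1$ then $\alpha_i=2$. If $\det x_i=1$ then $\alpha_i$ is odd, since otherwise a power of $x_i$ would be $-1$. The long relation now shows that $n_2$ is even.

Conversely, assume the conditions. By (3.1) and Proposition 2.1, it is enough to embed $\Gamma$ in $GL_2(\mathbb R)$. If $n_2=0$ and $X$ is orientable, use the lift to $SL_2(\mathbb R)$.

Suppose $n_2=2m>0$, and number the involutions first. Each product $x_{2j-1}x_{2j}$ with $j\le m$ is hyperbolic, and both factors are antidiagonal in a real basis which diagonalises it. Conjugate both factors by $\operatorname{diag}(s_j,1)$. This gives homomorphisms $\Gamma\to PGL_2(\mathbb C)$ depending algebraically on $s\in(\mathbb C^*)^m$. They are injective outside a countable union of proper subvarieties, hence for some purely imaginary $s$.

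For such $s$ the involutions are represented by real reflections. Lift the other $x_i$ with odd order, and the remaining generators with determinant $\pm1$. The long relation holds up to a sign, which we absorb in $x_1$.

Suppose finally that $n_2=0$ and $X$ is non-orientable. Let $\mathcal R$ be the smooth irreducible variety of tuples $(x_1,\dots,x_n,c_1,\dots,c_{l-1})$ in $SL_2(\mathbb C)$, with $x_i$ in the conjugacy class of its lift of odd order. Put $w=(x_1\cdots x_nc_1^2\cdots c_{l-1}^2)^{-1}$. We have
$$(w\pm1)^2=(\operatorname{tr}w\pm2)\,w.$$
So when $\operatorname{tr}w\neq\pm2$, the two square roots of $w$ in $PGL_2(\mathbb C)$ are $w\pm1$. For one choice of sign, setting $c_l=w\pm1$ gives a family containing the holonomy of $X$. Its members are again injective outside countably many proper subvarieties.

It now suffices to show that the open set of real points with $\operatorname{tr}w>2$ is non-empty, for there we can take $c_l=(w\pm1)/\sqrt{\operatorname{tr}w\pm2}$. By hyperbolicity $w^{-1}$ has at least two factors $x_i$ or $c_j^2$. Fix real values for all but the first, with non-scalar product $w'$. Let the first be $\cos\phi+J\sin\phi$, for a suitable fixed $\phi$ with $\sin\phi\ne0$, where $J$ is real and $J^2=-1$. The function $\operatorname{tr}(Jw')$ is unbounded above on this two-sheeted hyperboloid, which completes the proof. ∎

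## 4. Modules of Dimension Three

In this section $X=(p,q,r)$. Call $X$ *exceptional* if it is one of
$$(2,3,7),\ (2,3,8),\ (2,4,5),\ (2,4,7),\ (2,5,7),\ (2,5,8),\ (3,3,4),\ (3,4,5).$$
The three subsections together prove the following result.

**Theorem 4.1.** *If the triangle $X$ is not exceptional, then $\beta_f\le3$.*

The modules we construct preserve Hermitian forms of signature $(2,1)$. Discrete faithful representations of triangle groups in $PU(2,1)$ have been found by means of fundamental polyhedra in [AGG, BG]. We do not use those results.

**4.1. Higgs $V$-Bundles.** Regard $X$ as an orbifold Riemann surface. We use the correspondence between divisors and line $V$-bundles (orbifold line bundles) in [NS, §1]. The $i$-th cone point defines a line $V$-bundle $L_i$ with a non-zero holomorphic section. It has degree $1/\alpha_i$, isotropy exponent 1 at that point, and trivial isotropy elsewhere. The canonical $V$-bundle $K$ has isotropy exponent $-1$ at each cone point, and degree $\kappa=1-\sum1/\alpha_i$.

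The faithfulness argument below is modelled on Filip's treatment of variations of Hodge structure of weight three [Fi, §2]. See [Zh, BDL] for related results on cyclic Higgs bundles.

**Proposition 4.2.** *Let $m_i\ge0$ and $y_i$ be integers, for $i=1,2,3$, such that*
$$\sum_i\frac{3y_i+m_i}{\alpha_i}=0,\qquad 2\sum_i\frac{m_i}{\alpha_i}<3\kappa.\tag{4.1}$$
*Then $\Gamma$ has a faithful module $B$ of dimension 3 in which $\dim B^{x_i}$ is the number of entries of*
$$(y_i-1,\ y_i,\ y_i+m_i+1)\tag{4.2}$$
*divisible by $\alpha_i$.*

*Proof.* Put $L=\bigotimes L_i^{y_i}$ and $D=\bigotimes L_i^{m_i}$. Consider
$$E=E_0\oplus E_1\oplus E_2=LK\oplus L\oplus LK^{-1}D.$$
This has degree zero and isotropy exponents (4.2). Define a Higgs field $\theta$ by the identity $E_0\to E_1K$ and a non-zero section of $D$, viewed as a map $E_1\to E_2K$.

As in [NS, §3], write $X=Y/F$, where $Y$ is a compact Riemann surface covering the orbifold $X$ and $F$ is finite, and pull back to $Y$. There $\theta$ is generically regular nilpotent. So its only proper non-zero invariant subbundles are $E_2$ and $E_1\oplus E_2$. Their degrees are $|F|$ times
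$$\tfrac23\deg D-\kappa\qquad\text{and}\qquad\tfrac13\deg D-\kappa.$$
Both are negative, so the Higgs bundle is stable.

By the theorem of Hitchin and Simpson [Hi, Si], a stable Higgs bundle of degree zero has a Hermitian metric, unique up to a constant, for which $\nabla+\theta+\theta^*$ is flat. Here $\nabla$ is the Chern connection. By uniqueness the metric is invariant under $F$. It is also invariant under $\operatorname{diag}(1,t,t^2)$ for $|t|=1$, since this carries $\theta$ to $t\theta$. Hence the $E_j$ are orthogonal, and the flat connection preserves the form
$$|v_0|^2-|v_1|^2+|v_2|^2.$$

Let $B$ be the $\Gamma$-module of flat sections over the universal cover $\mathbb H^2$. Evaluating at the fixed point of $x_i$ gives the stated value of $\dim B^{x_i}$.

To prove faithfulness, choose $o\in\mathbb H^2$ with trivial stabiliser. Let $v$ be a flat section such that $v(o)$ is a unit vector in $E_1$. Then
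$$|v_1|^2=1+|v_0|^2+|v_2|^2\ge1,\qquad \nabla v_0=-\theta^*v_1.$$
The map $\theta^*:E_1\to E_0\otimes\overline K$ vanishes nowhere, and $X$ is compact. So at every point $\nabla v_0$ is a conjugate-linear isomorphism from the tangent plane to $E_0$, of norm at least some fixed $C>0$.

It follows that each zero of $v_0$ is a non-degenerate minimum of $|v_0|^2$. Away from these zeros, the gradient of $|v_0|$ has norm at least $C$. Every downward gradient line of $|v_0|^2$ therefore has finite length and converges to a zero. The basins of attraction of the zeros are open and partition $\mathbb H^2$. Hence $o$ is the only zero.

An element of $\Gamma$ acting trivially on $B$ preserves $|v_0|^2$. It must fix $o$, and so it is the identity. ∎

**4.2. Choosing the Isotropy.** We have $\beta_f\le3$ whenever (4.1) has a solution with $\sum\dim B^{x_i}\le2$. Note that a cone point with $y_i=m_i=0$ contributes 1 to this sum. There are two general solutions, in which unspecified entries are zero.

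*(a)* Suppose that $\alpha_j\ge3$ and $\alpha_k\ge4$, with $j\ne k$, have greatest common divisor $f>1$. Take $y_j=-s\alpha_j/f$ and $y_k=s\alpha_k/f$, where $s=1$ if $f<\alpha_k$ and $s=2$ if $f=\alpha_k$. Then $2\le y_k\le\alpha_k-2$, so $B^{x_k}=0$. Also $\dim B^{x_j}\le1$.

*(b)* Suppose that $1/p+1/q+3/r<1$. Take $y_3=-1$ and $m_3=3$. The exponents at the third point are $(-2,-1,3)$. Since $r\ge4$, we have $B^z=0$.

We now list the unbalanced triangles covered by neither (a) nor (b).

If $p=2$, then $q$ and $r$ are coprime, neither is congruent to 2 modulo 4, and $1/q+3/r\ge1/2$. The possibilities are:

- $q=3$ and $r=7,8,11,13,16,17$;
- $q=4$ and $r=5,7,9,11$;
- $q=5$ and $r=7,8,9$;
- $q=7$ and $r=8$.

If $p=3$ we obtain $(3,3,4)$, $(3,3,8)$, $(3,4,5)$ and $(3,4,7)$. If $p\ge4$ and (a) does not apply, the orders are pairwise coprime, and then (b) applies.

Eight of these eighteen triangles are exceptional. For eight others, the following table solves (4.1) with $\sum\dim B^{x_i}\le2$.

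| $X$ | $(y_i)$ | $(m_i)$ | $(\dim B^{x_i})$ |
|---|---|---|---|
| $(2,3,11)$ | $(0,1,-4)$ | $(0,0,1)$ | $(1,1,0)$ |
| $(2,3,13)$ | $(0,-1,4)$ | $(0,0,1)$ | $(1,1,0)$ |
| $(2,3,16)$ | $(0,-1,5)$ | $(0,0,1)$ | $(1,1,0)$ |
| $(2,3,17)$ | $(0,1,-6)$ | $(0,0,1)$ | $(1,1,0)$ |
| $(2,5,9)$ | $(0,-2,3)$ | $(0,1,0)$ | $(1,1,0)$ |
| $(2,7,8)$ | $(0,2,-3)$ | $(0,1,1)$ | $(1,0,0)$ |
| $(3,3,8)$ | $(0,1,-3)$ | $(0,0,1)$ | $(1,1,0)$ |
| $(3,4,7)$ | $(-1,0,2)$ | $(0,0,1)$ | $(1,1,0)$ |

**4.3. The Cases $(2,4,9)$ and $(2,4,11)$.** We give explicit modules, and prove them faithful by a ping-pong argument with half-spaces.

Write $\Gamma=\langle x,z\mid x^2=z^r=(xz)^4=1\rangle$ and $u=xz$. Put
$$(\theta_1,\theta_2,\theta_3)=\tfrac{2\pi}{9}(2,3,4)\ \text{ if } r=9,\qquad (\theta_1,\theta_2,\theta_3)=\tfrac{2\pi}{11}(-2,-1,3)\ \text{ if } r=11.$$
Let $w\in\mathbb R^3$ be the unique solution of
$$\sum w_a=1,\qquad 2\sum w_ae^{i\theta_a}=1+\sum e^{i\theta_a}.$$
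Numerically, $w\approx(0.3025,\,1.0686,\,-0.3711)$ for $r=9$, and $w\approx(-0.6266,\,1.5748,\,0.05175)$ for $r=11$.

On $\mathbb C^3$ define
$$\langle\xi,\xi'\rangle=\sum\frac{\xi_a\overline{\xi'_a}}{w_a},\qquad x\xi=2\langle\xi,w\rangle w-\xi,\qquad z=\operatorname{diag}(e^{i\theta_a}).$$
Both maps preserve the form and have determinant 1. Also $\operatorname{tr}u=1$, and hence $\operatorname{tr}u^{-1}=1$. So $u$ has eigenvalues $1,i,-i$. We obtain a $\Gamma$-module with $\delta=3-1-1-0=1$.

Put $T=(z-z^{-1})/2i$ and $S=T-xTx$, and let $\varphi(\xi)=\langle S\xi,\xi\rangle$. Since $u^2=u+u^{-1}-1$, we have $2iS=xu^2-u^2x$. Therefore
$$\varphi\circ x=\varphi\circ u^2=-\varphi.\tag{4.3}$$
Let $\mathcal C$ be the non-empty cone $\{\langle\xi,\xi\rangle<0\}$, and let $\mathcal H=\{\xi\in\mathcal C:\varphi(\xi)\ge0\}$.

**Lemma 4.3.** *We have $\mathcal H\cap z^j\mathcal H=\emptyset$ for $2\le j\le r-2$.*

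*Proof.* By symmetry we may take $j<r/2$. Expanding the definition gives
$$\varphi(\xi)=-2\sum_{a,b}s_{ab}\,\xi_a\overline{\xi_b},\qquad s_{ab}=\sum_c\sin\theta_c-\sin\theta_a-\sin\theta_b.$$
Take $t=3/20$ if $r=9$, and $t=1/4$ if $r=11$. Define the real symmetric matrix
$$M_j=\Big(s_{ab}\cos\tfrac{j(\theta_a-\theta_b)}2\Big)_{a,b}+t\operatorname{diag}(1/w_a).$$
With $\eta_a=e^{ij\theta_a/2}\xi_a$, we have
$$\varphi(\xi)+\varphi(z^j\xi)=-4\,\eta^*M_j\eta+4t\langle\xi,\xi\rangle.$$
It is therefore enough to show that $M_j$ is positive definite.

To three decimal places, the diagonal of $M_j$ is $(0.719,\,0.601,\,1.105)$ for $r=9$, and $(0.960,\,0.780,\,2.390)$ for $r=11$. The other entries and the determinants are as follows.

| $r$ | $j$ | $(1,2)$ | $(1,3)$ | $(2,3)$ | $\det M_j$ |
|---|---|---|---|---|---|
| 9 | 2 | 0.262 | 0.150 | 0.754 | 0.04 |
| 9 | 3 | 0.171 | −0.433 | 0.492 | 0.09 |
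| 9 | 4 | 0.059 | −0.814 | 0.171 | 0.04 |
| 11 | 2 | 0.833 | 0.519 | 0.596 | 0.10 |
| 11 | 3 | 0.648 | 0.225 | 0.873 | 0.27 |
| 11 | 4 | 0.411 | −0.455 | 0.129 | 1.16 |
| 11 | 5 | 0.141 | −0.354 | −0.765 | 1.16 |

Every leading $2\times2$ minor exceeds $0.05$. Rounding the entries changes each minor by less than $0.01$. So Sylvester's criterion applies. ∎

**Proposition 4.4.** *These two modules are faithful.*

*Proof.* The group $\Gamma$ preserves a tiling of $\mathbb H^2$ by regular right-angled $r$-gons. It is transitive on pairs consisting of a tile and one of its sides. The element $z$ rotates a tile $P$, the element $x$ is the half-turn about the midpoint of a side of $P$, and $u$ fixes an endpoint of that side. The sides of the tiles join to form complete geodesics, which we call *walls*.

Let $H$ be the closed half-plane bounded by the wall through the chosen side and not containing $P$. Its stabiliser is generated by the translation $xu^2$. By (4.3), the rule $\widehat{\gamma H}=\gamma\mathcal H$ is well defined. Moreover, the sets assigned to two opposite half-planes cover $\mathcal C$.

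We claim that $H_1\cap H_2=\emptyset$ implies $\widehat H_1\cap\widehat H_2=\emptyset$. We argue by induction on the number of walls which separate the boundary walls $W_1$ and $W_2$ without meeting them.

Suppose there is such a wall. It bounds opposite half-planes $H_3\supset H_1$ and $H_4\supset H_2$. By induction $\widehat H_1$ misses $\widehat H_4$, and $\widehat H_2$ misses $\widehat H_3$. Since $\widehat H_3\cup\widehat H_4=\mathcal C$, the claim follows.

Suppose there is none. Choose tiles $P_i$ with a side in $W_i$, whose centres are as close as possible. If $P_1\ne P_2$, some wall $W$ separates their interiors. If $W$ met $W_i$, it would be equal or perpendicular to $W_i$, and reflecting $P_i$ in $W$ would give a closer pair. So $W$ separates $W_1$ from $W_2$ without meeting them, which is a contradiction. Thus $P_1=P_2$. The pair $(H_1,H_2)$ is then a translate of $(H,z^jH)$ with $2\le j\le r-2$, and Lemma 4.3 proves the claim.

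A non-trivial kernel would contain a hyperbolic element $\gamma$. After conjugation, neither fixed point of $\gamma$ lies in the closure of $H$. Then $\gamma^mH\cap H=\emptyset$ for large $m$, so $\mathcal H=\mathcal H\cap\gamma^m\mathcal H$ is empty. This contradicts $\mathcal H\cup x\mathcal H=\mathcal C$. ∎

Together with Proposition 3.1 and §4.2, this proves Theorem 4.1.

## 5. The Exceptional Triangles

We now show that the eight remaining triangles need larger modules, and then complete the computation of $d_{\mathbb C}(M)$.

**5.1. Bounds for $\beta$ and $\beta_f$.** The lower bounds come from relations between pairs of complex reflections.

**Proposition 5.1.** *If $X$ is exceptional, then $\beta\ge2$ and $\beta_f\ge4$.*

*Proof.* In each case one of the orders is prime to the other two. Every character kills the corresponding generator, so $\beta\ge2$.

Suppose $B$ is faithful, with $\dim B\le3$ and $H^1(B)\ne0$. No exceptional triangle is balanced. By Lemma 1.2 and Proposition 3.1, $B$ is irreducible of dimension 3, and so $\delta(B)>0$. We use three observations.

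(i) At most one generator has a repeated eigenvalue, since two eigenplanes would meet in an invariant line.

(ii) A generator of order 3, 4 or 5, with determinant 1 and distinct eigenvalues, has eigenvalues $1,\eta,\eta^{-1}$.

(iii) Suppose some generator has a repeated eigenvalue. Then $B$ is isomorphic to its conjugate dual, by Lemma 1.1(2). So it has an invariant non-degenerate sesquilinear form. Spectral projections of elements of finite order are self-adjoint for this form. Hence if $\Pi,\Pi'$ are two such projections of rank one and $\operatorname{tr}(\Pi\Pi')=0$, then $\Pi\Pi'=\Pi'\Pi=0$.

*The case $p=2$.* By (i), $y$ and $z$ each have distinct eigenvalues. If $\det x=1$, then $\det y=\det z=1$, because $q$ and $r$ are coprime. By (ii) and $\delta>0$, we get $B^z=0$.

If $\det x=-1$, then $\dim B^x=2$, so $B^y=B^z=0$. Applying (ii) to the generator of odd order leaves only $X=(2,4,7)$. There we twist by the character $x,y\mapsto-1$. This preserves faithfulness and does not change $z$.

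So we may assume that $x=2\Pi-1$ with $\Pi$ of rank one, that $y$ has eigenvalues $1,\eta,\eta^{-1}$, and that $z$ has three distinct eigenvalues different from 1, with product 1. This is impossible for $r=5$. For the other values of $r$, put $\tau=\operatorname{tr}z$. The exponents of the eigenvalues of $z$ are
$$\begin{array}{lll}
r=7:&\pm\{1,2,4\},&\tau=(-1\pm\sqrt{-7})/2;\\
r=8:&\pm\{1,2,5\},&\tau=\pm i;\\
r=8:&\pm\{1,3,4\},&\tau=-1\pm\sqrt{-2}.
\end{array}$$

Put $t=\operatorname{tr}y$, so that $t=0$, $1$ or $(1\pm\sqrt5)/2$ for $q=3$, $4$ or $5$. The element $x\cdot yxy^{-1}$ is a product of two distinct half-turns, so it has infinite order in $\Gamma$. On $B$ its eigenvalues are $1,\mu,\mu^{-1}$, where
$$2+\mu+\mu^{-1}=4\operatorname{tr}(\Pi y)\operatorname{tr}(\Pi y^{-1})=|\tau+t|^2.$$

For $r=7$ this number is $2$, $2$ or $3$, as $q=3$, $4$ or $5$. For $(2,3,8)$ it is $1$ or $3$. For $(2,5,8)$ with $\tau=\pm i$ it is $2+t$. In each of these cases $\mu$ is a root of unity different from $\pm1$. So the element has finite order on $B$, a contradiction.

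There remains $(2,5,8)$ with $\tau=-1\pm\sqrt{-2}$. The eigenvalues of $z$ show that
$$z^4=1\pm\sqrt{-2}\,(z-z^{-1})=2\Pi'-1,$$
with $\Pi'$ of rank one. Since $\operatorname{tr}(xz)=\operatorname{tr}(xz^{-1})=t$, we get $\operatorname{tr}(xz^4)=-1$. This says $\operatorname{tr}(\Pi\Pi')=0$. By (iii), $x$ and $z^4$ commute on $B$. They do not commute in $\Gamma$.

*The case $p=3$.* All three generators have determinant 1; for $(3,3,4)$ this uses (i). Those of order 3 therefore have distinct eigenvalues and trace zero. By (ii) and $\delta>0$, some generator $R$ of order $\alpha\in\{4,5\}$ has a repeated eigenvalue. Write
$$R=a\big(1+(\nu-1)\Pi\big),$$
where $\Pi$ has rank one and $\nu$ has order $\alpha$.

Let $t$ be the trace of the generator other than $x$ and $R$. It is real by (ii), and $\operatorname{tr}(Rx)=\operatorname{tr}(R^{-1}x^{-1})=t$. Put $R'=xRx^{-1}$ and $\Pi'=x\Pi x^{-1}$. Then
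$$(\nu-1)(\nu^{-1}-1)\operatorname{tr}(\Pi\Pi')=t^2.$$

For $(3,3,4)$ we have $t=0$. By (iii), $R$ and $R'$ commute on $B$, but they do not commute in $\Gamma$.

For $(3,4,5)$, the map $a^{-2}RR'$ has a fixed vector, trace $1+2\nu-\nu t^2$ and determinant $\nu^2$. Its eigenvalues are therefore $1$ and $-\nu\mu^{\pm1}$, where $\mu+\mu^{-1}=t^2-2$. The order of $\mu$ is 5 if $\alpha=4$, and 3 if $\alpha=5$. So $RR'$ has finite order at least 20 on $B$. No element of $\Gamma$ has such an order. ∎

**Proposition 5.2.** *We have $\beta=2$ for $(2,3,8)$, $(3,3,4)$ and $(3,4,5)$. We have $\beta_f=4$ for $(2,4,5)$, $(2,4,7)$, $(2,5,7)$ and $(2,5,8)$.*

*Proof.* Recall that any three complex numbers are the traces of three matrices in $SL_2(\mathbb C)$ with product 1.

For $p=3$, take the traces $2\cos(2\pi/\alpha_i)$. This gives $\delta=2$. For $(2,3,8)$, take the traces $0,-1,\sqrt2$ and multiply the matrices by $i,1,-i$. This gives $\delta=1$.

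In the other four cases, lift the generators of $\Gamma\subset PSL_2(\mathbb R)$ with traces $0$, $2\cos(\pi/q)$, $2\cos(\pi/r)$. Choose the sign of the first so that the product is 1. Tensor these with matrices of product 1 and traces $0$, $2\cos(3\pi/q)$, $2\cos(3\pi/r)$. In each factor $x_i^{\alpha_i}=-1$, so the tensor product is a $\Gamma$-module. It is faithful because of the first factor. Neither $y$ nor $z$ has a fixed vector, so $\delta=2$. ∎

**5.2. The Case $(2,3,7)$.** Here $\Gamma$ is perfect. So all determinants are 1, and no generator is scalar on a non-trivial module. The use of Lemma 1.1 to limit the modules of this group is standard; see [DTZ].

The quotient $PSL_2(7)$ has a conjugate pair of irreducible modules $U,\overline U$ of dimension 3. On $U$ the eigenvalues of $x$, $y$ and $z$ are
$$(1,-1,-1),\qquad(1,\omega,\omega^2),\qquad(\zeta,\zeta^2,\zeta^4),$$
where $\omega=e^{2\pi i/3}$ and $\zeta=e^{2\pi i/7}$. Thus $\delta(U)=1$.

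**Lemma 5.3.** *The only irreducible modules $B$ with $\dim B\le4$ and $H^1(B)\neq0$ are $U$ and $\overline U$. Hence $\beta=3$ and $\beta_f\ge5$.*

*Proof.* The trivial module has $H^1=0$, and in dimension 2 the generator $x$ would be scalar. In dimension 3, the inequality $\delta>0$ and Lemma 1.1(1) force the eigenvalues to be those of $U$ or $\overline U$. Lemma 1.1(2) then identifies $B$.

In dimension 4 we have $\dim B^x=2$, $c(x)=8$ and $c(z)\ge4$. So $c(y)\le6$, and $y$ has multiplicities $(2,1,1)$. Its double eigenvalue equals its determinant, which is 1. Hence $\delta\le0$.

Finally, let $B$ be any module of dimension at most 4 with $H^1(B)\ne0$. Its composition factors are $U$ or $\overline U$, and possibly a trivial one. By Lemma 1.2 it is not faithful. ∎

**5.3. The Complex Dimension.** We return to an arbitrary base.

**Theorem 5.4.** *For every closed $\widetilde{SL}_2$-manifold $M$, the number $d_{\mathbb C}(M)$ is given by (0.1).*

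*Proof.* If $X$ is non-orientable or balanced, use Propositions 2.1 and 3.1 and the bound $d_{\mathbb C}(M)\ge4$.

In the other cases we apply Corollary 2.3. If $X$ is not exceptional, then $\beta_f=3$ by Proposition 3.1, (3.2) and Theorem 4.1. So $d_{\mathbb C}(M)=5$. For the exceptional triangles other than $(2,3,7)$, Propositions 5.1 and 5.2 give 6. For $(2,3,7)$, Lemma 5.3 gives 7. ∎

**Remark 5.5.** No other field gives a smaller dimension. A finitely generated field of characteristic zero embeds in $\mathbb C$. In positive characteristic, the eigenvalue argument of §1.1 shows that $h$ always acts with finite order.

## 6. Real Representations

We prove that Guo's bound is attained, and find all the closed geometric manifolds which attain it.

**6.1. Real Modules for $(2,3,7)$.** We need to extend Lemma 5.3 to dimension 7 for real modules. The group $PSL_2(8)$ is a quotient of $\Gamma$ [Ma]. It has an irreducible module $U_7$ of dimension 7 on which $x,y,z$ have traces $-1,-2,0$ [At].

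**Lemma 6.1.** *Let $X=(2,3,7)$. Let $B$ be an irreducible real $\Gamma$-module of dimension $b\le7$ with $H^1(B)\ne0$. Then $b\ge6$, and $\Gamma$ acts on $B$ through a finite group.*

*Proof.* If $B\otimes\mathbb C$ is reducible, it is $U\oplus\overline U$ by Lemma 5.3. Suppose it is irreducible. Since $U$ is not real, we have $b\ge5$.

Let $f_x,f_y,f_z$ be the dimensions of the fixed spaces. Each is congruent to $b$ modulo 2, and their sum is less than $b$. We use Lemma 1.1 in each dimension.

If $b=5$, all three equal 1. Then $c(x)+c(y)+c(z)\ge17+9+5>27$, which is impossible.

If $b=6$, then $c(x)=20$, $c(y)\ge12$ and $c(z)\ge6$. So equality holds in both estimates. Hence $y$ has multiplicities $(2,2,2)$, the eigenvalues of $z$ are the six primitive seventh roots of unity, and $f_x=2$. Then
$$\delta(\operatorname{Hom}(U,B\otimes\mathbb C))=18-10-6-3<0,$$
which contradicts irreducibility.

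If $b=7$, then $c(y)\ge17$ and $c(z)\ge7$, so $c(x)\le27$. Hence $f_x=3$, and then $f_y=f_z=1$. Now $c(x)=25$ and $c(y)=19$, which forces $c(z)=7$. These are the multiplicities of $U_7$. So $\delta(\operatorname{Hom}(U_7,B\otimes\mathbb C))=49-51<0$, and $B\otimes\mathbb C\cong U_7$. ∎

**6.2. The Sharp Bound.** The proof must also allow for modules on which the eigenvalue of $h$ is not 1.

**Theorem 6.2.** *Let $M$ be a closed $\widetilde{SL}_2$-manifold. If its base is $(2,3,7)$, then $d_{\mathbb R}(M)=10$. Otherwise $d_{\mathbb R}(M)\le9$.*

*Proof.* Apply Proposition 2.1 to complex modules regarded as real ones. It gives $d_{\mathbb R}(M)\le8$ if $\beta_f\le3$, or if $X$ is a triangle with $\beta\le2$. For $(2,3,7)$ the module $U$ gives $d_{\mathbb R}(M)\le10$. The four remaining triangles have $p=2$ and $q\ge4$. For these, as in [Gu], the faithful module $\operatorname{Sym}^6\mathbb R^2$ has $\delta=7-3-1-1>0$, so $d_{\mathbb R}(M)\le9$.

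Now let $X=(2,3,7)$, and suppose $V$ is a faithful real $G$-module with $\dim V\le9$. Let $\lambda$ be an eigenvalue of $h$ with a non-trivial Jordan block. It is a root of unity, and there are three cases.

*The case $\lambda\notin\mathbb R$.* Apply Proposition 2.2 to the generalised eigenspace of $\lambda$ in $V\otimes\mathbb C$. Since $\beta=3$, we have $\dim A\cdot\dim B\ge3$. So this eigenspace has dimension at least 5. The same holds for $\overline\lambda$, and hence $\dim V\ge10$.

In the other two cases we apply Proposition 2.2 over $\mathbb R$. It gives irreducible real modules $A$ and $B$, of dimensions $a$ and $b$, with
$$2a+b\le9,\qquad H^1(\operatorname{Hom}(A,B))\neq0.$$

*The case $\lambda=1$.* Here $A$ and $B$ are $\Gamma$-modules, so neither has dimension 2.

If $a=1$, then by Lemma 6.1 we have $b\ge6$ and $B$ has finite image. By Lemma 1.2, $V\otimes\mathbb C$ has a further factor of dimension at least 2. So $\dim V\ge2+6+2=10$.

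If $b=1$, then $H^1(A^*)\ne0$ with $a\le4$, contrary to Lemma 6.1.

There remains $a=b=3$. On each module the generators have eigenvalues of the form $(1,-1,-1)$, $(1,\omega,\omega^2)$ and $(1,\eta,\eta^{-1})$. So
$$\delta(\operatorname{Hom}(A,B))\le9-5-3-1=0,$$
and $\delta=-2$ if $A\cong B$. In either event (1.1) gives $H^1=0$, a contradiction.

*The case $\lambda=-1$.* A lift of $x$ to $G$ has square an odd power of $h$. After multiplying lifts by $h$ where necessary, we may assume that on $A$ and $B$
$$x^2=y^3=z^7=xyz=-1.\tag{6.1}$$
The group $\langle x,y,z\mid x^2=y^3=z^7=xyz\rangle$ is perfect. So all determinants are 1, and no generator is scalar. Since $x^2=-1$, both $a$ and $b$ are even. Hence $a=2$, and $b=2$ or $4$.

A complex module of dimension 2 satisfying (6.1) is irreducible, and its traces are
$$0,\qquad 1,\qquad t_j=2\cos(j\pi/7),\qquad j\in\{1,3,5\}.$$
By Lemma 1.1 it is determined by $j$; call it $A_j$.

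For $j=3,5$ we have $t_j^2<3$. So $A_j$ is realised in $SU(2)$, by taking $x=\operatorname{diag}(i,-i)$ and $y$ with top left entry $(1+it_j)/2$. These two modules are therefore quaternionic. An irreducible complex module cannot be both real and quaternionic, so $A\otimes\mathbb C\cong A_1$.

By (1.1), $H^1(\operatorname{Hom}(A_1,A_j))=0$ for each $j$. Hence $B\otimes\mathbb C$ is irreducible of dimension 4. We have $c(x)=8$, $c(y)\ge6$ and $c(z)\ge4$, so Lemma 1.1(1) forces equality. Since $B$ is real, the eigenvalues of $y$ are $-1,-1,e^{\pm\pi i/3}$. Those of $z$ are two of the three pairs $e^{\pm j\pi i/7}$. Now
$$\dim H^1(\operatorname{Hom}(A,B))=8-4-2-\dim\operatorname{Hom}(A,B)^z.$$
This is non-zero, so the two pairs are those with $j=3$ and $j=5$.

All three generators now have the same eigenvalues on $B$ as on $\operatorname{Sym}^3A_3$. Thus
$$\delta(\operatorname{Hom}(\operatorname{Sym}^3A_3,\,B\otimes\mathbb C))=16-8-6-4<0,$$
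and Lemma 1.1(2) gives $B\otimes\mathbb C\cong\operatorname{Sym}^3A_3$. But an odd symmetric power of a quaternionic module is quaternionic, whereas $B$ is real. This contradiction completes the proof. ∎

The isometry group of each of the other seven geometries embeds in $GL_5(\mathbb R)$. For $S^3$ and $\mathbb H^3$, use $O(4)$ and $O(3,1)$. The isometries of $\mathbb E^3$, Nil and Sol are affine maps of $\mathbb R^3$ in suitable coordinates. For $S^2\times\mathbb R$ and $\mathbb H^2\times\mathbb R$, use blocks of sizes 3 and 2. Theorems 5.4 and 6.2 therefore have the following consequence, which contains Guo's conjecture.

**Corollary 6.3.** *Every closed geometric 3-manifold $M$ satisfies $d_{\mathbb C}(M)\le7$ and $d_{\mathbb R}(M)\le10$. In each inequality, equality holds if and only if $M$ is an $\widetilde{SL}_2$-manifold with base $(2,3,7)$. In particular, the fundamental group of $\Sigma(2,3,7)$ embeds in neither $GL_6(\mathbb C)$ nor $GL_9(\mathbb R)$.*
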